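\documentclass[a4paper,twoside]{article}
\usepackage{amsfonts,amssymb,mathrsfs,amsmath}
\title{\sc Rigidity and the Chess Board Theorem for Convex Tiles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{pr}{\sc Proposition}
\newtheorem{tw}[pr]{\sc Theorem}
\newtheorem{wn}[pr]{\sc Corollary}
\newtheorem{uw}{\sc Remark}
\newenvironment{uwa}{\begin{uw} \rm}{\end{uw}}
\def\proof{\noindent \textit{Proof.\,\,\,}}
\def\dowod #1{\noindent\textit{Proof #1.\,\,\,}}
\def\koniec{\hfill$\square$\medskip}
\def\zet{\mathbb{Z}}
\def\er{\mathbb{R}}
\def\inte{\operatorname{int}}
\def\relint{\operatorname{relint}}
\def\conv{\operatorname{conv}}
\def\vol{\operatorname{vol}}

\begin{document}
\maketitle
\begin{abstract}
Let $P$ be a centrally symmetric polytope with centrally symmetric facets, for instance any convex body that tiles $\er^d$ by translations. Every packing by translates of $P$ splits into two parts, neither of which covers a translate of $P$ other than its own members. This extends a theorem of Kisielewicz and Przes{\l}awski on cubes. The same holds for all convex bodies of dimension at most three, and $d+1$ parts suffice for every convex body in $\er^d$.
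\end{abstract}

\medskip
Let $K$ be a convex body in $\er^d$, that is, a compact convex set with non-empty interior. Two translates of $K$ \textit{overlap} if their interiors meet. For $S\subset\er^d$, the family $K+S=\{K+s\colon s\in S\}$ is a \textit{packing} if no two of its members overlap; equivalently, $s-t\notin\inte(K-K)$ for all distinct $s,t\in S$. A packing whose union is $\er^d$ is a \textit{tiling}. Following \cite{KP2}, we call a packing $K+S$ \textit{rough} if the only translates of $K$ contained in $\bigcup(K+S)$ are its members. A rough packing is \textit{rigid}: no other packing has the same union. We say that $K$ has the \textit{chess board property} if every packing by translates of $K$ splits into two rough packings, possibly empty. Finally, a \textit{Minkowski polytope} is a centrally symmetric convex polytope all of whose facets are centrally symmetric. Each facet of such a polytope is a translate of the opposite facet.

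Lagarias and Shor \cite{LS} conjectured that certain halves of the so-called 2-extremal cube tilings determine the whole tiling. Kisielewicz and Przes{\l}awski proved this in \cite{KP1}. In \cite{KP2} they showed that a packing by unit cubes is rough unless two of its translation vectors differ by an element of $\{-1,0,1\}^d$ with an odd number of non-zero coordinates, and they deduced that the cube has the chess board property. The later work on rigidity known to us, such as \cite{Ki}, also concerns boxes. Our main result (Theorem \ref{rt}) extends the rigidity theorem of \cite{KP2} to all Minkowski polytopes, and gives the chess board property for all of them (Theorem \ref{cb}). This class contains the zonotopes. It also contains every convex body that tiles $\er^d$ by translations \cite{V,M}, even if the tiling is allowed to have multiplicity \cite{GRS}. The packings are arbitrary and need not extend to tilings. One would like to have the chess board property for every convex body. We prove this for $d\le 3$ (Theorem \ref{low}); in higher dimensions we obtain $d+1$ parts instead of two (Theorem \ref{general}). Without convexity no bound exists, even for tilings of the line.

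The statement requires suitable coordinates. Let $e_1,\ldots,e_d$ be the standard basis, let $[k]=\{1,\ldots,k\}$, and let $k\in[d]$. A $d$-dimensional Minkowski polytope $P$ is in \textit{$k$-position} if
\begin{itemize}
\item[(a)] $P\subseteq[0,1]^k\times\er^{d-k}$;
\item[(b)] for each $i\in[k]$, the set $F_i=\{x\in P\colon x_i=1\}$ is a facet of $P$, and $F_i-e_i=\{x\in P\colon x_i=0\}$;
\item[(c)] the face $G=F_1\cap\cdots\cap F_k$ is non-empty and has dimension $d-k$.
\end{itemize}
Any pair of opposite facets yields an affine image of $P$ in $1$-position. We say that $P$ is in \textit{standard position} if it is in $k$-position and no affine image of $P$ is in $(k+1)$-position. Every Minkowski polytope can thus be put in standard position by an affine map, and such maps do not affect roughness. An index $i\in[k]$ is \textit{prismatic} if $P=F_i-[0,1]e_i$. Two vectors $t,t'\in\er^d$ form an \textit{odd pair} if the number $|\{i\in[k]\colon |t_i-t'_i|=1\}|$ is odd and, for every $i\in[k]$,
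$$
t_i-t'_i\in\{-1,0,1\},\quad\text{or else $i$ is not prismatic and $\lfloor t_i\rfloor=\lfloor t'_i\rfloor$.}
$$

\begin{tw}[rigidity theorem]
\label{rt}
Let $P$ be a Minkowski polytope in standard position, and let $P+S$ be a packing. If $S$ contains no odd pair, then $P+S$ is rough, and hence rigid.
\end{tw}

The cube $[0,1]^d$ is in standard position with $k=d$, and all its indices are prismatic. In this case Theorem \ref{rt} is the rigidity theorem of \cite{KP2}. (The cubes there are half-open; a half-open cube covered by a packing remains covered after passing to closures.)

We shall prove the theorem in a local form. By a \textit{cover} of a convex body $K$ we mean a finite set $S$ such that $0\notin S$, the family $K+S$ is a packing, each of its members overlaps $K$, and $K\subseteq\bigcup(K+S)$. A compact set meets only finitely many members of a packing, and if $K+u$ is covered by a packing, then it is covered by the members that overlap it. Hence \textit{a packing $K+S$ is rough if and only if $S$ contains no translate of a cover of $K$.}

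\begin{tw}
\label{local}
Let $S$ be a cover of a Minkowski polytope $P$ in standard position. Let $m\in(0,1)^k$ satisfy $m_i\notin\{s_i,s_i+1\}$ for all $s\in S$ and $i\in[k]$. Then there are $t,t'\in S$ such that $|\{i\in[k]\colon|t_i-t'_i|=1\}|$ is odd and, for every $i\in[k]$, either $t_i-t'_i\in\{-1,0,1\}$, or $i$ is not prismatic and $m_i$ lies in both intervals $(t_i,t_i+1)$ and $(t'_i,t'_i+1)$.
\end{tw}

Two elementary facts are needed first. A \textit{face} of $K$ is a non-empty convex set $G\subseteq K$ which contains every segment in $K$ whose relative interior meets $G$. Faces are compact, and each point of $K$ lies in the relative interior of exactly one face. We write $V_G$ for the linear span of $G-G$, and regard $G$ as a convex body in its affine hull. A cover $S$ of $K$ \textit{preserves} $G$ if
$$
G\subseteq\bigcup\{G-s\colon s\in S\cap V_G\}.
$$
Since $0\notin S$, a one-point face is never preserved.

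\begin{pr}
\label{dual}
Let $K+S$ be a packing and let $G$ be a face of $K$.
\begin{itemize}
\item[(1)] If $S$ is a cover of $K$, then so is $-S$. Thus, for every $p\in K$ there is $s\in S$ such that $p+s\in K$.
\item[(2)] If $s,t\in S$ are distinct and $s-t\in V_G$, then $G+s$ and $G+t$ have disjoint relative interiors.
\item[(3)] If $S$ is a cover of $K$ that preserves $G$, then $S$ contains a cover of $G$.
\end{itemize}
\end{pr}

\proof (1) The body $K-K$ is symmetric, so $K-S$ is a packing. As $K\cap(K-s)$ is a translate of $K\cap(K+s)$, the sets $K\cap(K-s)$ have positive volumes which add up to $\vol K$. Their union is closed, so it equals $K$.

(2) Otherwise $s-t\in\relint(G-G)$, and so $\lambda(s-t)\in K-K$ for some $\lambda>1$. Since $0\in\inte(K-K)$, we get $s-t\in\inte(K-K)$, which is impossible.

(3) By (2), a subset of $-S\cap V_G$ is a cover of $G$. Apply (1) to $G$.\koniec

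\dowod {of Theorem \ref{local}} Let $F_i$ and $G$ be as in (b) and (c), and let $V=V_G=\{0\}^k\times\er^{d-k}$. By (b) and convexity, for every $I\subseteq[k]$,
\begin{equation}
\label{box}
x\in P\ \text{ and }\ x_i=1\ \text{ for all } i\in I\quad\Longrightarrow\quad x-\sum_{i\in I}[0,1]e_i\subseteq P.
\end{equation}

We first show that $S$ does not preserve $G$. Suppose that it does. Then $k<d$, and $S$ contains a cover $S_0$ of $G$. Take $s\in S_0$. The set $G+s$ overlaps $G$ but does not contain it, so its relative boundary meets $\relint G$ in a set of dimension $d-k-1$. Every point of this set belongs to another member of $G+S_0$. Hence there is $t\in S_0\setminus\{s\}$ such that, for $v=t-s$, the set $E=G\cap(G+v)$ is non-empty and has dimension $d-k-1$.

The vector $v$ belongs to $P-P$ but not to its interior, and $P-P$ is a translate of $2P$. Therefore there is a linear functional $\xi$ which attains its maximum over $P$ on a facet $F$ and satisfies
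$$
\xi(v)=\max_P\xi-\min_P\xi=1.
$$
Let $F-w$ be the opposite facet, so that $\xi(w)=1$. If $y$ and $y-v$ both belong to $P$, then $y\in F$ and $y-v\notin F$. It follows that $E\subseteq G\cap F\neq G$, whence $\dim(G\cap F)=d-k-1$. Take $x\in E$ and $i\in[k]$. Since $x$ and $x-v$ lie in $F_i$, both $x-e_i$ and $x-e_i-v$ lie in $P$. Thus $x-e_i\in F$, and so $\xi(e_i)=0$. Moreover, $x-w$ and $x-e_i-w$ lie in $P$. Their $i$-th coordinates are $1-w_i$ and $-w_i$, and both belong to $[0,1]$; hence $w_i=0$. Consequently, $w\in V$.

Now pass to the basis formed by $e_1,\ldots,e_k,w$ and a basis of $V\cap\ker\xi$. The first $k+1$ coordinates become $x_1,\ldots,x_k,\xi(x)$. After a translation along $w$, the polytope is in $(k+1)$-position, a contradiction. So $S$ does not preserve $G$.

By (\ref{box}), the projection of $P$ onto the first $k$ coordinates is the whole cube $[0,1]^k$. Hence the only facets of $P$ parallel to $V$ are $F_i$ and $F_i-e_i$, $i\in[k]$. Call a point \textit{generic} if it lies on no hyperplane $H+s$, where $s\in S\cup\{0\}$ and $H$ is the affine hull of one of the remaining facets. Generic points form a dense open subset of each coset of $V$. If $s\in S\cup\{0\}$ and $x\in P+s$ is generic, then in a neighbourhood of $x$ the polytope $P+s$ is described by the inequalities $s_i\le y_i\le s_i+1$, $i\in[k]$, alone.

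Let $J\subseteq[k]$ be non-empty and let $s\in S$. We call the triple $(x,s,J)$ \textit{marked} if $x$ is a generic point of $P\cap(P+s)$ and
$$
x_i\in\{s_i,s_i+1\}\cap(0,1)\ \text{ for } i\in J,\qquad x_i=m_i\ \text{ for } i\in[k]\setminus J.
$$
Let us construct such a triple. For $s\in S$, put
$$
J_s=\{i\in[k]\colon s_i\neq0\},\qquad z_s=\sum_{i\in[k]\setminus J_s}(1-m_i)e_i .
$$
As $G$ is not preserved, the points of $G$ that lie in none of the sets $G-s$, $s\in S\cap V$, form a non-empty relatively open subset of $G$. Choose $p$ in this subset so that all the points $p+s-z_s$, $s\in S$, are generic. By Proposition \ref{dual}, there is $s\in S$ with $p+s\in P$. If $s$ belonged to $V$, then $p+s$ would lie in $G$, contrary to the choice of $p$. So $J_s\neq\emptyset$. For $i\in J_s$ we have $s_i+1=(p+s)_i\le1$, and also $s_i>-1$, because $P+s$ overlaps $P$; thus $s_i+1\in(0,1)$. For $i\in[k]\setminus J_s$, the $i$-th coordinates of both $p$ and $p+s$ are equal to $1$. Applying (\ref{box}) to these two points, we find that $x=p+s-z_s$ belongs to $P+s$ and to $P$. The triple $(x,s,J_s)$ is marked.

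Among all marked triples choose one, say $(x,t,J)$, with $|J|$ as large as possible. The point $x$ is interior to $P$. Fix a sufficiently small $\gamma>0$, and consider the points $x^\sigma=x+\gamma\sum_{i\in J}\sigma_ie_i$, where $\sigma\in\{-1,1\}^J$. They belong to $P$. For $s\in S$, let $A_s=\{\sigma\colon x^\sigma\in P+s\}$. If $x\notin P+s$, then $A_s$ is empty. If $x\in P+s$, then $A_s$ is given by the conditions
$$
\sigma_i=1\ \text{ if } x_i=s_i,\qquad \sigma_i=-1\ \text{ if } x_i=s_i+1\qquad(i\in J).
$$
By the assumption on $m$, none of the points $x^\sigma$ lies on the boundary of a member of $P+S$. The sets $A_s$ therefore partition $\{-1,1\}^J$, and
$$
\sum_{s\in S}\,\sum_{\sigma\in A_s}\,\prod_{i\in J}\sigma_i=0.
$$
The inner sum vanishes unless $A_s$ is a singleton, and $A_t$ is a singleton. Hence there is $t'\in S$ for which $A_{t'}$ is a singleton contributing the opposite sign. The triple $(x,t',J)$ is marked, too. For $i\in J$ we have $t_i-t'_i\in\{-1,0,1\}$, and an odd number of these differences are non-zero. For $i\in[k]\setminus J$, the number $x_i=m_i$ lies in both $(t_i,t_i+1)$ and $(t'_i,t'_i+1)$; in particular, $|t_i-t'_i|<1$.

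It remains to consider a prismatic $i\in[k]\setminus J$. If $t_i\neq0$, then one of the numbers $t_i$, $t_i+1$ belongs to $(0,1)$. Replace $x_i$ by that number. All facets of $P$ other than $F_i$ and $F_i-e_i$ are parallel to $e_i$, so the new point $x'$ is again a generic point of $P\cap(P+t)$. Then $(x',t,J\cup\{i\})$ is marked, contrary to the choice of $J$. Thus $t_i=0$, and in the same way $t'_i=0$.\koniec

\dowod {of Theorem \ref{rt}} Suppose that $T+u\subseteq S$, where $T$ is a cover of $P$. Choose $\delta\in(0,1)$ so that the first $k$ coordinates of $u$ and of all vectors in $T+u$ have fractional parts less than $1-\delta$. The numbers $m_i=\lfloor u_i\rfloor+1-\delta-u_i$ satisfy the assumptions of Theorem \ref{local} for the cover $T$. Moreover, if $t\in T$ and $t_i<m_i<t_i+1$, then $\lfloor t_i+u_i\rfloor=\lfloor u_i\rfloor$. Hence the vectors $t,t'$ given by that theorem yield an odd pair $t+u$, $t'+u$ in $S$.\koniec

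\begin{tw}[chess board theorem]
\label{cb}
Every Minkowski polytope $P$ has the chess board property. More precisely, if $P$ is in standard position and $P+S$ is a packing, then both packings $P+S^0$ and $P+S^1$ are rough, where
$$
S^j=\{s\in S\colon \lfloor s_1\rfloor+\cdots+\lfloor s_k\rfloor\equiv j \pmod 2\}.
$$
\end{tw}

\proof If $t,t'$ form an odd pair, then $\lfloor t_i\rfloor-\lfloor t'_i\rfloor$ is $\pm1$ for an odd number of indices $i\in[k]$, and is $0$ for the others. So neither $S^0$ nor $S^1$ contains an odd pair.\koniec

The decomposition is induced by one colouring of $\er^d$, which depends on $P$ but not on the packing. For a centrally symmetric hexagon, for example, $k=1$ and the colouring consists of parallel stripes. We can now extend to all convex tiles the phenomenon that Lagarias and Shor had in mind.

\begin{wn}
\label{tilings}
Every tiling $K+T$ of $\er^d$ by translates of a convex body splits into two rough parts $K+T^0$ and $K+T^1$. Each of these parts is contained in no other tiling by translates of $K$.
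\end{wn}

\proof A convex body that tiles by translations is a Minkowski polytope \cite{V,M}, so Theorem \ref{cb} applies. Let $K+T'$ be a tiling with $T^0\subseteq T'$. If $u\in T'\setminus T^0$, then $K+u$ overlaps no member of $K+T^0$. It is therefore covered by $K+T^1$, and so $u\in T^1$. Thus $T'\subseteq T$, which forces $T'=T$. The argument for $T^1$ is the same.\koniec

\begin{uwa}
A tiling is never rough, so two parts are necessary. Convexity is needed as well. Given $q\ge1$, take distinct primes $n_1,\ldots,n_q$ greater than $q$, and put
$$
N=n_1\cdots n_q,\qquad a_j=jN/n_j,\qquad A=\Big\{\sum_{j=1}^q c_ja_j\colon c_j\in\{0,\ldots,n_j-1\}\Big\}.
$$
By the Chinese remainder theorem, $A$ is a complete system of residues modulo $N$. Hence the translates of $K=A+[0,1]$ by $N\zet$ tile the line. For each $j\in[q]$ we have $K+a_j\subseteq K\cup(K+jN)$ and $0<a_j<N$. So a rough part of this tiling contains at most one of the tiles $K,K+N,\ldots,K+qN$, and at least $q+1$ parts are required.
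\end{uwa}

We turn to arbitrary convex bodies. The following observation takes the place of the sign count.

\begin{pr}
\label{face}
Let $S$ be a cover of a convex body $K$, and let $G$ be a face of $K$. Every $p\in\relint G$ belongs either to $G-s$ for some $s\in S\cap V_G$, or to $K+t-s$ for some distinct $s,t\in S$. Consequently, if $S$ does not preserve $G$, then the second case occurs for all $p$ in a non-empty relatively open subset of $G$.
\end{pr}

\proof Take $s\in S$ with $x=p+s\in K$. If $x\in K+t$ for some $t\in S\setminus\{s\}$, we are in the second case. Otherwise all points of $K$ close to $x$ lie in $K+s$. Since the segment $[p,x]$ is contained in $K$, this applies to $x-\varepsilon s$ for small $\varepsilon>0$, and so $p-\varepsilon s\in K$. Now $p$ lies in the relative interior of the segment $[p-\varepsilon s,p+s]\subseteq K$. This segment is therefore contained in $G$, which gives the first case. The last assertion follows because the union of the sets $G-s$, $s\in S\cap V_G$, is closed.\koniec

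\begin{tw}
\label{general}
Every packing by translates of a convex body $K\subset\er^d$ splits into at most $d+1$ rough parts.
\end{tw}

\proof We may assume that $0$ is an extreme point of $K$. Let $\|\cdot\|$ be the norm with unit ball $B=K-K$, and let $D=\{x\in K\colon\|x\|=1\}$. By Proposition \ref{face}, applied to the face $\{0\}$, every cover of $K$ contains distinct $s,t$ with $s-t\in K$. As $s-t\notin\inte B$, we have $s-t\in D$. We may thus assume that the compact set $D$ is non-empty.

Let $y=\sum_j\alpha_jx^j$ be a convex combination of points $x^j\in D$. For a fixed $j$, take a linear functional $\xi$ with $\xi(x^j)=\max_B\xi=1$. The width of $K$ with respect to $\xi$ is $1$, and $0,x^j\in K$; hence $\xi\ge0$ on $K$. Therefore $\|y\|\ge\xi(y)\ge\alpha_j$. In particular, $0\notin\conv D$. A point of least norm in $\conv D$ is then not interior to $\conv D$, so by Carath\'eodory's theorem, applied in a supporting hyperplane, it is a convex combination of at most $d$ points of $D$. Its norm is thus at least $1/d$.

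Separating $\conv D$ from $\inte(B/d)$, we obtain a linear functional $\eta$ such that $1\le\eta\le d$ on $D$. If $s-t\in D$, then $\lfloor\eta(s)\rfloor-\lfloor\eta(t)\rfloor\in[d]$. Split the packing according to the residue of $\lfloor\eta(s)\rfloor$ modulo $d+1$. No part contains a translate of a cover.\koniec

To get two parts in dimension three, we need to know which polygons have covers.

\begin{pr}
\label{plane}
A convex polygon that has a cover is centrally symmetric.
\end{pr}

\proof Let $S$ be a cover of a polygon $K$, and assume that $K$ is not a parallelogram. Recall that the length of the chords of $K$ parallel to a given line is a concave function of their level. It is constant only for a parallelogram.

We first show that no edge is preserved. Suppose that the edge $E=[0,1]\times\{0\}$ is preserved, and that $K$ occupies the levels $0\le y\le h$. Let $\ell(y)$ be the length of the horizontal chord at level $y$. As $S$ contains a cover of $E$, it contains $s=(\alpha,0)$ and $t=(\alpha-1,0)$ for some $\alpha\in(0,1)$. Hence $\ell\le1$, and at level $y$ the polygons $K+t$ and $K+s$ are separated by a gap of length $1-\ell(y)$. Since $\ell$ is not constant, these two polygons do not cover $K$. The uncovered points lie in the gaps, so a third member $K+r$ has an interior point in the gap at some level $y_0\in(0,h)$. By convexity, it stays between $K+t$ and $K+s$ at all levels $y$ with $\max\{0,r_2\}<y\le y_0$. At these levels $\ell(y-r_2)\le1-\ell(y)$. Letting $y$ decrease to $\max\{0,r_2\}$ and using $\ell(0)=1$, we get $\ell(|r_2|)\le0$. This is impossible, as $|r_2|<h$.

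By Proposition \ref{face}, every edge of $K$ therefore shares a segment with a translate of $K$ that does not overlap $K$. So every edge has a parallel edge, and $K$ has $2n$ edges, where $n\ge3$.

Next, some member of $K+S$ has a vertex in $\inte K$. Indeed, some edge $E+s$ of a member meets $\inte K$. If there were no such vertex, $E+s$ would contain a whole chord $L$ of $K$. So would an edge $E'+t$ of a member adjacent to $L$ on the other side, $E'$ being opposite to $E$. The chord $L$ would then be no longer than either $E$ or $E'$, and by concavity the chord length would be constant.

Let $x\in\inte K$ be any vertex of a member. Let $d_1,\ldots,d_{2n}$ be the unit direction vectors of the consecutive edges of $K$, so that $d_{i+n}=-d_i$. They divide the plane into $2n$ sectors. The angle of $K$ at any vertex consists of $n-1$ sectors. If $a\ge1$ members have a vertex at $x$, and $b$ members contain $x$ in the relative interior of an edge, then $a(n-1)+bn=2n$. For $n\ge3$ this forces $n=3$, $a=3$ and $b=0$. Thus $K$ is a hexagon, and no point of $\inte K$ is both a vertex of one member and a relative interior point of an edge of another.

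Let $l_1,\ldots,l_6$ be the lengths of the edges. We have
$$
(l_1-l_4)d_1+(l_3-l_6)d_3+(l_5-l_2)d_5=0,
$$
and $d_1,d_3,d_5$ positively span the plane. If $K$ is not centrally symmetric, the three coefficients are non-zero and have the same sign. Three rays issue from $x$ and separate the three members meeting there. Their directions are $d_1,d_3,d_5$ or $-d_1,-d_3,-d_5$, and each ray carries two edges of different lengths starting at $x$. Let $x+v_1$, $x+v_2$, $x+v_3$ be the other ends of the shorter edges. By the previous paragraph, none of these points lies in $\inte K$.

On the other hand, comparing edges shows that $K=Z+\Delta$, where $Z=[0,v_1]+[0,v_2]+[0,v_3]$ and $\Delta$ is a non-degenerate triangle. Write $x=z+y$ with $z\in Z$ and $y\in\inte\Delta$. Since the $v_j$ positively span the plane, $z$ can be written as $\sum_j\beta_jv_j$ with all $\beta_j\in[0,1]$ and some $\beta_j=0$. For this $j$ we have $z+v_j\in Z$, and so $x+v_j\in\inte K$, a contradiction.\koniec

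\begin{tw}
\label{low}
Suppose that a convex body $K$ does not have the chess board property. Then some face $Q$ of $K$, possibly $K$ itself, is a polytope of dimension at least four which is not a Minkowski polytope and all of whose facets have covers. In particular, all convex bodies of dimension at most three, and all four-dimensional convex bodies other than polytopes, have the chess board property.
\end{tw}

\proof Let $Q$ be a face of least dimension without the chess board property, and work in its affine hull. Take a packing $Q+S$ that does not split into two rough parts. Covers are finite, so by the usual compactness argument for colourings we may assume that $S$ is finite. Let $\mathscr T$ be the non-empty family of all covers of $Q$ that have a translate in $S$.

No proper face $G$ of $Q$ is preserved by all members of $\mathscr T$. For suppose that $G$ is such a face. By Proposition \ref{dual}(2), the intersection of $S$ with any coset of $V_G$ defines a packing by translates of $G$. As $G$ has the chess board property, this intersection can be coloured with two colours so that no translate of a cover of $G$ is monochromatic. Do this in each coset. By Proposition \ref{dual}(3), no translate of a member of $\mathscr T$ is then monochromatic, contrary to the choice of $S$.

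For distinct $s,t\in S$, choose a closed half-space containing $Q$ whose interior misses $Q+t-s$. Let $R$ be the intersection of these half-spaces. If $R\neq Q$, then some boundary point $p$ of $Q$ lies in $\inte R$. Let $G$ be the face with $p\in\relint G$. A bounding hyperplane of one of our half-spaces that met $\relint G$ would contain $p$; hence $\relint G\subseteq\inte R$. So $\relint G$ misses all the sets $Q+t-s$, and by Proposition \ref{face} every member of $\mathscr T$ preserves $G$. This has just been excluded. Therefore $Q=R$ is a polytope.

Let $F$ be a facet of $Q$, and let $\xi$ be the linear functional that is maximal on $F$ and satisfies $\max_Q\xi-\min_Q\xi=1$. If $T\in\mathscr T$ does not preserve $F$, then $Q+t-s$ meets $\relint F$ for some distinct $s,t\in T$. The only hyperplane that can separate $Q$ from $Q+t-s$ is then the affine hull of $F$, whence $\xi(t-s)=1$. If this happened for every $T\in\mathscr T$, the parity of $\lfloor\xi(s)\rfloor$ would split $Q+S$ into two rough parts. So some member of $\mathscr T$ preserves $F$, and $F$ has a cover.

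By Theorem \ref{cb}, $Q$ is not a Minkowski polytope; in particular, it is not a segment. It is not a polygon, by Proposition \ref{plane}, since it has a cover. If $\dim Q=3$, then all its facets are centrally symmetric by the same proposition. By Alexandrov's theorem, a three-dimensional convex polytope with centrally symmetric facets is centrally symmetric (see \cite{Sh}), so $Q$ would be a Minkowski polytope. Hence $\dim Q\ge4$.\koniec

We have not been able to decide whether every convex body of dimension $d\ge4$ has the chess board property. By Theorem \ref{low}, it is enough to settle this for polytopes all of whose facets have covers.

The alternating sum in the proof of Theorem \ref{local} is the index from the second proof of the rigidity theorem in \cite{KP2}. The authors of that paper compare it with an argument of Rochberg and Stein presented in \cite{W}, and they credit a related idea to Berger, Felzenbaum and Fraenkel. For the cube, the decomposition in Theorem \ref{cb} is one of those described in \cite{KP2}. The ingredients added here are the standard position, the passage from $S$ to $-S$, and the use of (\ref{box}) to move a contact point to the prescribed levels $m_i$. Together they replace the product structure of the cube.

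\end{document}
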